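\documentclass[epj-spec]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathrm{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\J}{\mathbf{j}}
\newcommand{\Pol}{\mathbf{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\begin{document}
\title{QED in linear media: amplifying media at and above threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{%
Green-tensor quantization of the electromagnetic field in amplifying media
has required the Green tensor to be analytic in the upper complex frequency
half-plane. We remove this requirement. For bounded dispersive bodies with
gain and loss, which may be nonlocal and nonreciprocal, we prove that the
field is the sum of the usual noise-current term and a second term that is
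fixed by the unstable singularities of the classical Green tensor. Poles of
any order contribute canonical pairs of growing and decaying variables. The
expansion is complete, preserves the fundamental commutation relation, and
brings the Hamiltonian into normal form. Exactly at threshold, the
noise-current formula remains valid behind a frequency filter. There the
time-averaged fluctuations of a radiating mode of a reciprocal body diverge
at least logarithmically, whatever the quantum state.}
\maketitle

\section{Introduction}
\label{sec1}

A pumped medium can be assigned a conductivity tensor as long as the field
is too weak to deplete the inversion. This is a condition on the field
strength, not on the feedback that the geometry provides. When a body has net
gain per round trip, the field builds up from quantum noise, and the medium
goes on responding linearly until saturation sets in. The onset of lasing
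falls into this time interval. The Green tensor then has singularities in the
upper complex frequency half-plane, and exactly at threshold it has
singularities on the real axis.

Following work on local dielectrics \cite{Matloob,Scheel}, Raabe and Welsch
\cite{RW} quantized the field in reciprocal, spatially dispersive amplifying
media. They expressed it through the Green tensor and a noise current in which
creation operators replace annihilation operators wherever there is gain.
They required the Hermitian part of the conductivity to be invertible and the
Green tensor to be analytic in the upper half-plane. The scheme has since been
derived from a Lagrangian with inverted oscillators \cite{Amoo}, connected with
pumped three-level atoms \cite{OueMicro}, and applied to nonreciprocal gain
\cite{SO}. For absorbing bodies of finite size, the contribution of incoming
radiation has been added \cite{Ciattoni}. To our knowledge, the analyticity
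condition has remained. Quantum friction has been followed up to the
instability \cite{OPS}, and a recent tutorial states that the correct
commutation relation requires all poles to lie in the lower half-plane
\cite{OueTut}.

Unstable linear fields have been quantized in other settings. Pairs of
complex-conjugate frequencies occur for scalar fields in strong potentials
\cite{SS} and in black-hole lasers \cite{CP}. The closest electromagnetic work
is that of Silveirinha \cite{Silv}, who quantized lossless, nondispersive
moving slabs by means of their normal modes. We borrow the pairing of growing
and decaying modes from these works, which do not cover media with a
prescribed causal conductivity. Our proof adapts Kato's theory of smooth
perturbations \cite{Kato} and the regularization of real singularities used in
Refs.~\cite{FF,Frantz}; for indefinite energies, see also Ref.~\cite{Gerard}.
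The static fields and the reservoirs of the present problem do not meet the
boundedness and compactness hypotheses of Ref.~\cite{Frantz}, so we argue
directly.

In Sec.~\ref{sec2}, we put the quantization scheme into a form that makes no
reference to stability. In Sec.~\ref{sec3}, we give our main result, the
Green-tensor expansion of the field at and above threshold, and illustrate it
by the field correlation function. In Sec.~\ref{sec4}, we verify the
hypotheses for broad classes of bodies and derive a state-independent bound on
the fluctuations. Section~\ref{sec5} contains a summary, and the proofs are
given in the appendices.

\section{Outline of the quantization scheme}
\label{sec2}

We set $\varepsilon_0=\mu_0=c=1$ and identify tensor kernels with operators on
square-integrable vector functions. The product $\langle\cdot,\cdot\rangle$ is
antilinear in its first argument, and $\Im X=(X-X^\dagger)/2i$. We write the
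Hermitian part of the conductivity as $\sigma=\sigma_0+\sigma_+-\sigma_-$. Here
$\sigma_0$ belongs to a passive environment and may vanish, while $\sigma_+$
and $\sigma_-$ describe loss and gain in the body of interest. Each
$\sigma_s(\nu)$ is nonnegative and obeys $\sigma_s(-\nu)=\sigma_s^*(\nu)$, and
each $\int\D\nu\,\sigma_s(\nu)$ is assumed to be a bounded operator (finite
plasma frequency). For $\sigma_\pm$ one may take the positive and negative parts
of their difference \cite{RW}, or the contributions of the lower and upper
atomic levels \cite{OueMicro}. Neither reciprocity nor invertibility is needed.
The conductivity and the Green tensor are
\begin{equation}
Q_{\rm tot}(z)=\frac{i}{\pi}\int_{-\infty}^{\infty}\D\nu\,
\frac{\sigma(\nu)}{z-\nu},\qquad
G(z)=\bigl[\nabla\times\nabla\times{}-z^2-izQ_{\rm tot}(z)\bigr]^{-1}.
\label{QG}
\end{equation}

As in Refs.~\cite{HB,Tip,FS}, we represent the medium by oscillator reservoirs,
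the one for gain being inverted \cite{Glauber,Amoo}. With
$k_s=(\sigma_s/\pi)^{1/2}$, $\eta_0=\eta_+=1$, and $\eta_-=-1$, the equations
of motion are
\begin{equation}
\dot\E=\nabla\times\B-\sum_s\int\D\nu\,k_s\phi_s,\qquad
\dot\B=-\nabla\times\E,\qquad
\dot\phi_s(\nu)=-i\nu\phi_s(\nu)+\eta_sk_s(\nu)\E .
\label{eom}
\end{equation}
Integrating the last equation from any initial time gives a current that
consists of the causal response $Q_{\rm tot}$ and a freely evolving noise
current. We abbreviate Eq.~(\ref{eom}) as $i\dot u=Lu$, where
$u=(\E,\B,\phi_0,\phi_+,\phi_-)$ is square integrable over $\rr$ and $\nu$.
Let $\eta$ reverse the sign of $\phi_-$, and put
\begin{equation}
(u|u')=\langle u,\eta u'\rangle .
\end{equation}
The operator $\eta L$ is self-adjoint, so this indefinite product is conserved.
The energy is $(u|u)/2$. The anti-Hermitian part of $L$ is the coupling to
$\phi_-$, whose norm is $\omega_{\rm g}=\|\int\D\nu\,\sigma_-/\pi\|^{1/2}$.
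Hence $e^{-iLt}$ exists for all $t$, with
$\|e^{-iLt}\|\le e^{\omega_{\rm g}|t|}$. Real solutions are those left fixed by
the conjugation $C$ that maps $\E$, $\B$, $\phi_s(\nu)$ to $\E^*$, $\B^*$,
$\phi_s^*(-\nu)$. It anticommutes with $L$.

In the quantum theory, the dynamical variables form an operator-valued vector
$\hat\Psi$. Its components $\hat\Phi(u)=(u|\hat\Psi)$, with $u$ in the domain of
$L$, obey
\begin{equation}
[\hat\Phi(u),\hat\Phi^\dagger(u')]=\hbar\,(u|Lu'),\qquad
\hat\Phi^\dagger(u)=\hat\Phi(Cu),
\label{ccr}
\end{equation}
and $\hat\Phi(u)=0$ if $Lu=0$, which imposes the divergence equations. Such
operators always exist. If $T^2$ is the positive part of $\eta L$, then $CT^2C$
is its negative part, and
\begin{equation}
\hat\Phi(u)=\hbar^{1/2}\bigl[\hat a(Tu)+\hat a^\dagger(TCu)\bigr],\qquad
[\hat a(u),\hat a^\dagger(u')]=\langle u,u'\rangle ,
\end{equation}
realizes Eq.~(\ref{ccr}) on a Fock space. The Heisenberg operators
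$\hat\Phi(e^{iLt}u)$ satisfy Eq.~(\ref{eom}) and preserve Eq.~(\ref{ccr}). In
particular,
\begin{equation}
[\hat\E(\rr,t),\hat\B(\rr',t)]=i\hbar\,\nabla\times I\delta(\rr-\rr')
\label{fund}
\end{equation}
at all times, whether or not the system is stable.

Let $\iota\f=(\f,0,0,0,0)$. Eliminating $\B$ and $\phi_s$ from $(L-z)u=\iota\f$
gives $\iota^\dagger(L-z)^{-1}\iota=zG(z)$. With Eq.~(\ref{ccr}), this yields
\begin{equation}
\frac{i}{\hbar}\int_0^\infty\D t\,e^{izt}\,[\hat\E(t),\hat\E(0)]
=1+z^2G(z),\qquad \Im z>\omega_{\rm g}.
\label{kubo}
\end{equation}
The field thus exists without further conditions. What has to be found is its
expression in terms of $G$ and of independent variables with a simple time
evolution.

\section{Extension to media at and above threshold}
\label{sec3}

Let $V$ be a bounded region that contains the body and the points of
observation. From now on, kernels are restricted to $V$ unless stated
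otherwise, and their values at real frequencies are limits from above. Let $Q$
be the conductivity of the body alone, $\chi(z)=iQ(z)/z$ its susceptibility,
and $G_0$ the Green tensor of the environment alone. We define
\begin{equation}
\Gamma_0(z)=z^2G_0(z),\qquad \Delta(z)=1-\Gamma_0(z)\chi(z),
\end{equation}
so that $z^2G=\Delta^{-1}\Gamma_0$ and $\Delta^{-1}=1+izGQ$. We make three
assumptions.
\begin{itemize}
\item[(a)] $\Gamma_0(z)=-N+zY(z)$, where $N$ is constant and $Y$ is bounded and
norm-continuous for $\Im z\ge0$.
\item[(b)] $\|\sigma_\pm(\nu)\|\le\mathrm{const}\cdot\min(1,\nu^2)$. For
$\Im z\ge0$, $\chi$ is norm-continuous and $\|Q(z)\|\to0$ as $|z|\to\infty$.
\item[(c)] For $\Im z\ge0$, $\Delta(z)$ is invertible except on a compact subset
$\Sigma$ of the open half-plane and at finitely many real frequencies
$\pm\omega_j\neq0$. Near the latter,
$\|\Delta^{-1}(z)\|\le\mathrm{const}\cdot|z\mp\omega_j|^{-m_j}$ with integers
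$m_j$.
\end{itemize}
We call $\Sigma$ the unstable set and the $\omega_j$ the thresholds, and put
$q(\omega)=\prod_j(\omega^2-\omega_j^2)^{m_j}$, with $q=1$ if there is no
threshold. In the situation considered in Ref.~\cite{RW}, $\Sigma$ is empty and
$q=1$.

Under these assumptions one can prove (Appendix~\ref{appA}) that the field of
Sec.~\ref{sec2} splits into two commuting parts,
$\hat\E=\hat\E_{\rm c}+\hat\E_{\rm u}$. As a distribution in space and time,
the first obeys
\begin{equation}
q(i\partial_t)\,\hat\E_{\rm c}(t)=\int_0^\infty\!\D\omega\,q(\omega)\,
e^{-i\omega t}\Bigl\{\hat\E_{\rm in}(\omega)+i\omega G(\omega)
\bigl[Q(\omega)\hat\E_{\rm in}(\omega)+\hat\J_{\rm N}(\omega)\bigr]\Bigr\}
+\mathrm{H.c.}
\label{Ec}
\end{equation}
Here $\hat\E_{\rm in}(\omega)$ is the positive-frequency part of the field of
the environment alone, for instance the free photon field, with
$[\hat\E_{\rm in}(\omega),\hat\E_{\rm in}^\dagger(\omega')]
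=(\hbar/\pi)\,\Im\Gamma_0(\omega)\,\delta(\omega-\omega')$. The noise current is
\begin{equation}
\hat\J_{\rm N}(\omega)=\Bigl(\frac{\hbar\omega}{\pi}\Bigr)^{1/2}
\Bigl[\sigma_+^{1/2}(\omega)\,\hat{\mathbf b}_+(\omega)
+\sigma_-^{1/2}(\omega)\,\hat{\mathbf b}_-^\dagger(\omega)\Bigr],
\label{jN}
\end{equation}
where the $\hat{\mathbf b}_\pm(\rr,\omega)$ are bosonic fields, independent of
each other and of $\hat\E_{\rm in}$. The second part has the commutator
\begin{gather}
[\hat\E_{\rm u}(\rr,t),\hat\E_{\rm u}(\rr',0)]
=i\hbar\bigl[U(\rr,\rr',t)-U^{\mathsf T}(\rr',\rr,-t)\bigr],
\label{Eucomm}\\
U(\rr,\rr',t)=\frac{1}{2\pi}\oint\D z\,z^2G(\rr,\rr',z)\,e^{-izt},
\label{U}
\end{gather}
where the contour encircles $\Sigma$ counter-clockwise in the upper half-plane.
The magnetic fields follow from Faraday's law.

If $\Sigma$ is empty, then $\hat\E_{\rm u}=0$. If, in addition, $q=1$ and the
environment absorbs all radiation, so that
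$\hat\E_{\rm in}=i\omega G_0\hat\J_{{\rm N}0}$, the braces in Eq.~(\ref{Ec})
reduce to $i\omega G(\hat\J_{{\rm N}0}+\hat\J_{\rm N})$. This is the formula of
Ref.~\cite{RW}. It is seen to keep its form above threshold, but to represent
only part of the field there.

For the bodies considered in Sec.~\ref{sec4}, $\Sigma$ consists of finitely many
poles whose principal parts have finite rank. In this case, which we assume for
the rest of this section, $U$ can be written as
\begin{equation}
U(\rr,\rr',t)=\sum_{k,l=1}^{n}\e_k(\rr)\,(e^{\Lambda t})_{kl}\,\e'_l(\rr'),
\label{real}
\end{equation}
with real vector functions $\e_k$, $\e'_k$ and a real matrix $\Lambda$. We take
$n$ as small as possible. The eigenvalues of $i\Lambda$ are then the points of
$\Sigma$, and exceptional points appear as Jordan blocks. For any such
representation (Appendix~\ref{appB}),
\begin{gather}
\hat\E_{\rm u}(\rr,t)=\sum_{k=1}^{n}\bigl[\e_k(\rr)\,\hat x_k(t)
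+\e'_k(\rr)\,\hat p_k(t)\bigr],
\label{Eu}\\
\hat x(t)=e^{\Lambda t}\hat x,\qquad
\hat p(t)=e^{-\Lambda^{\mathsf T}t}\hat p,\qquad
[\hat x_k,\hat p_l]=i\hbar\delta_{kl},\qquad
[\hat x_k,\hat x_l]=[\hat p_k,\hat p_l]=0 .
\label{xp}
\end{gather}
The number of new variables, their mode functions, and their normalization are
therefore all obtained from the classical Green tensor. They do not depend on
how the response of the body is divided into gain and loss.

If there is no threshold, these variables are complete. Every component of
$\hat\Psi$ is a linear combination of the incoming variables and the
$\hat x_k$, $\hat p_k$, and conversely. Up to a constant, the energy becomes
\begin{equation}
\hat H=\hat H_{\rm env}+\int_0^\infty\!\D\omega\,\hbar\omega\int_V\D^3r\,
\bigl(\hat{\mathbf b}_+^\dagger\cdot\hat{\mathbf b}_+
-\hat{\mathbf b}_-^\dagger\cdot\hat{\mathbf b}_-\bigr)
+\frac12\sum_{k,l}\Lambda_{kl}(\hat p_k\hat x_l+\hat x_l\hat p_k),
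\label{H}
\end{equation}
where $\hat H_{\rm env}$ is the usual Hamiltonian of the environment alone.
This is a self-adjoint operator on the product of the incoming Fock space with
$L^2(\mathbb R^n)$, since its last term generates the unitary group
$\psi(x)\mapsto e^{-t\,{\rm tr}\Lambda/2}\psi(e^{-\Lambda t}x)$.

The simplest case is a pair of simple poles $\Omega$ and $-\Omega^*$, with
$\Re\Omega>0$ and $z^2G\simeq\mathbf a(\rr)\mathbf a'(\rr')/(\Omega-z)$ near
$\Omega$. For reciprocal media one can take $\mathbf a'=\mathbf a$. In complex
notation, Eq.~(\ref{Eu}) reads
\begin{equation}
\hat\E_{\rm u}(\rr,t)=\hbar^{1/2}\bigl[\mathbf a(\rr)\,\hat c\,e^{-i\Omega t}
+\mathbf a'^*(\rr)\,\hat d\,e^{-i\Omega^*t}\bigr]+\mathrm{H.c.},
\end{equation}
where $[\hat c,\hat d^\dagger]=1$ and
$[\hat c,\hat c^\dagger]=[\hat d,\hat d^\dagger]=[\hat c,\hat d]=0$. The last
term in Eq.~(\ref{H}) becomes $\hbar\Omega\,\hat d^\dagger\hat c+\mathrm{H.c.}$,
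the parametric form known from Refs.~\cite{CP,Silv}.

It would not suffice to add the growing solutions of the source-free Maxwell
equations to Eq.~(\ref{Ec}), because their amplitudes $\hat x_k$ commute. Their
decaying partners are needed as well. These grow towards the past, so they are
missed when the constitutive relation is integrated from $t=-\infty$. Nor can
$\hat\E_{\rm u}$ be dispensed with. For a body in vacuum, suppose that at least
one growing mode has a field outside $V$. Then $\hat\E_{\rm c}$ inside $V$ fails
to commute, at equal times, with $\hat\E_{\rm c}$ or $\hat\B_{\rm c}$ outside
(Appendix~\ref{appB}). The restriction stated in Refs.~\cite{RW,OueTut} is
thus a property of the truncated field.

To illustrate the result, we calculate the correlation function that enters the
Casimir stress. Let $q=1$, let the incoming variables be in their vacuum state,
and let the discrete ones be in any state with finite second moments. The
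definition of $\Delta$ gives
\begin{equation}
\omega^2\,\Im G=\Delta^{-1}(\Im\Gamma_0)(\Delta^{-1})^\dagger
+\omega^3G(\sigma_+-\sigma_-)G^\dagger .
\end{equation}
Using this relation with Eqs.~(\ref{Ec}) and (\ref{jN}), we find
\begin{multline}
\Re\langle\hat\E(\rr,t)\hat\E(\rr',t)\rangle
=\frac{\hbar}{\pi}\,\Re\!\int_0^\infty\!\D\omega\,
\bigl[\omega^2\,\Im G+2\omega^3G\sigma_-G^\dagger\bigr](\rr,\rr',\omega)\\
+\Re\langle\hat\E_{\rm u}(\rr,t)\hat\E_{\rm u}(\rr',t)\rangle .
\label{corr}
\end{multline}
The first term has the form found in Ref.~\cite{RW}. It remains well defined
and stationary above threshold, so its evaluation gives no warning of the
instability. The second term contains
$e^{\Lambda t}\langle\hat x\hat x^{\mathsf T}\rangle e^{\Lambda^{\mathsf T}t}$.
By the uncertainty relation, $\langle\hat x\hat x^{\mathsf T}\rangle$ is
positive definite, so no choice of state removes the growth.

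\section{Range of validity}
\label{sec4}

We begin with the assumptions. Condition (a) holds for a vacuum environment and
every bounded $V$. With $g_z(\rr)=e^{izr}/4\pi r$ and the longitudinal projector
$\Pi_\parallel$, one has
\begin{equation}
N=1_V\Pi_\parallel1_V,\qquad Y(z)=zg_z+z^{-1}\nabla\nabla(g_z-g_0).
\end{equation}
The kernel of $Y$ is entire in $z$ and no more singular than $1/|\rr-\rr'|$, so
$Y$ is an entire family of compact operators. It is bounded for $\Im z\ge0$
because convolution with $g_z$, cut off to a bounded region, has norm
$O[(1+|z|)^{j-1}]$ from $L^2$ to the Sobolev space $H^j$ for $j=0,1,2$
(Ref.~\cite{DZ}, Theorem 3.1). Condition (b) holds for any finite sum of damped
Lorentz lines of either sign, with bounded local or nonlocal strengths.

Condition (c) can be checked with the analytic Fredholm theorem: an analytic
family of Fredholm operators on a connected open set, invertible at one point,
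has a meromorphic inverse with poles of finite rank (Ref.~\cite{DZ}, Theorem
C.8). By (a) and (b), $\Delta(z)\to1$ as $|z|\to\infty$. Hence (c) holds, with
finitely many poles of finite rank, if $\Delta(z)$ is Fredholm for $\Im z\ge0$,
is analytic across the real axis, and is invertible at $z=0$. Analyticity across
the axis is not needed if $\Delta$ is invertible on it.

In vacuum, $\Delta$ differs from $1+N\chi$ by a compact operator. It is
therefore Fredholm for every nonlocal medium with a square-integrable kernel
$\chi$. It is also Fredholm if, for each $z$, the closure of the numerical range
of $1+\chi(z)$ on $L^2(\mathbb R^3)$ excludes zero. Indeed,
$1+\Pi_\parallel\chi\Pi_\parallel$ is then invertible by the Lax--Milgram lemma,
and so is $1+N\chi$. For a homogeneous isotropic body this requires only that
$\varepsilon(z)$ avoid the interval $(-\infty,0]$. An example is the inverted line
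\begin{equation}
\varepsilon(z)=1-\frac{\alpha}{\omega_0^2-z^2-i\gamma z},\qquad
0<\alpha<\omega_0^2,\quad\gamma>0,
\label{line}
\end{equation}
which takes values in that interval only for $\Im z<0$. The results of
Sec.~\ref{sec3} thus apply to a body of this material of any size and shape,
however far above threshold.

A soluble model shows that all three regimes occur. Take
$\chi=[\varepsilon(z)-1]\,\mathbf h(\rr)\mathbf h(\rr')$, with $\varepsilon$ from
Eq.~(\ref{line}) and $\mathbf h$ real, smooth, divergence-free, and supported in
$V$. Then $\Delta(0)=1$, and the singularities are the roots of
$\omega_0^2-z^2-i\gamma z+\alpha\langle\mathbf h,\Gamma_0(z)\mathbf h\rangle=0$.
To first order in $\alpha$ and $\gamma$, one root is
\begin{equation}
\Omega=\omega_0-\frac{i\gamma}{2}
+\frac{\alpha}{2\omega_0}\langle\mathbf h,\Gamma_0(\omega_0)\mathbf h\rangle .
\end{equation}
If $\mathbf h$ radiates at $\omega_0$, the last term has a positive imaginary
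part, and $\Omega$ crosses the real axis as $\gamma$ is lowered.

We turn next to the threshold, where Eq.~(\ref{Ec}) contains the filter $q$. One
might hope that a suitable state would make the unfiltered field stationary,
since squeezed or entangled inputs can reduce the noise of an oscillator below
the Schawlow--Townes level \cite{LS}. The following bound, which relies only on
Sec.~\ref{sec2}, decides the question. For real, smooth $\f$ of compact support,
let
\begin{equation}
\hat X(t)=\langle\f,\hat\E(t)\rangle,\qquad
g(z)=\langle\f,[1+z^2G(z)]\f\rangle,\qquad
S(\epsilon)=2\epsilon\int_0^\infty\!\D t\,e^{-2\epsilon t}
\langle\hat X^2(t)\rangle .
\end{equation}
The state need not be stationary or Gaussian. If $S(\epsilon_0)$ is finite, then
$g$ is analytic for $\Im z>\epsilon_0$, and (Appendix~\ref{appC})
\begin{equation}
S(\epsilon)\ge\frac{\hbar}{\pi}\int_0^\infty\D\omega\,
\bigl|\Im g(\omega+i\epsilon)\bigr|,\qquad\epsilon>\epsilon_0 .
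\label{fdi}
\end{equation}
This is a time-averaged form of the fluctuation--dissipation inequality
\cite{FHR}. For a passive system and $\epsilon\to0$, the right-hand side is the
ground-state variance. Above threshold, a pole $\Omega$ of $g$ forces
$S(\epsilon)=\infty$ for all $\epsilon<\Im\Omega$.

At a simple threshold pole, $g(z)=\rho/(\omega_1-z)+O(1)$. With
$y=\omega_1-\omega$, we have
$\Im g=(y\,\Im\rho+\epsilon\,\Re\rho)/(y^2+\epsilon^2)+O(1)$. Integration over a
fixed interval around $y=0$ then gives, in every state,
\begin{equation}
S(\epsilon)\ge\frac{2\hbar}{\pi}\,|\Im\rho|\,\ln\frac{\omega_1}{\epsilon}-O(1),
\qquad\epsilon\to0 .
\label{log}
\end{equation}
For a nondegenerate mode $\mathbf a$ of a reciprocal body,
$\rho=\langle\f,\mathbf a\rangle^2$. Thus $\Im\rho\ne0$ for suitable $\f$ unless
$\mathbf a$ is purely real or purely imaginary, in which case it carries no
Poynting flux. The fluctuations of a radiating mode at threshold therefore grow
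at least logarithmically with the averaging time $1/2\epsilon$. In particular,
there is no stationary state with finite fluctuations. We have not shown that
the logarithmic rate can be attained.

Finally, we list what is not covered. Condition (b) excludes a dc conductivity
in the body. Conductors and unbounded absorbers can be assigned to the
environment, but (a) must then be checked for their Green tensor. Unbounded
amplifiers, and singularities that accumulate on the real axis, are covered by
Sec.~\ref{sec2} and Eq.~(\ref{fdi}) but not by Sec.~\ref{sec3}. The state of the
discrete variables, and its correlations with the incoming ones, depend on how
the pump was switched on. As in any linear theory, predictions apply only until
the field saturates the medium.

\section{Summary and conclusion}
\label{sec5}

We have extended Green-tensor quantization to amplifying bodies at and above
threshold, without assuming reciprocity or an invertible conductivity. The
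noise-current formula keeps its form, behind a filter if there are real poles.
The part of the field that it omits is determined by the contour integral
(\ref{U}). For poles of finite rank, this part consists of finitely many
canonical pairs, and away from threshold these complete the normal form
(\ref{H}) of the Hamiltonian. Analyticity of the Green tensor is therefore not
needed for quantization. It is needed for the fluctuations to stay bounded, and
Eq.~(\ref{log}) shows that for a radiating mode they cease to do so already at
threshold. A natural next step is to use Eq.~(\ref{H}) as the starting point
for including saturation.

\begin{appendix}
\section{Proof of Eqs.~(\ref{Ec}) and (\ref{Eucomm})}
\label{appA}

Write $u=(F,\phi)$ with $F=(\E,\B,\phi_0)$ and $\phi=(\phi_+,\phi_-)$. Let $M$ be
the self-adjoint generator of the environment alone, $\Pi_0$ the projector onto
its kernel, and $L_0=M\oplus\nu$. In the appendices, $\iota$ acts on functions
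supported in $V$, and $\E$ stands for $\iota^\dagger F$. The current and the
polarization of the body,
\begin{equation}
\J=\sum_{s=\pm}\int\D\nu\,k_s\phi_s,\qquad
\Pol=i\sum_{s=\pm}\int\D\nu\,\frac{k_s\phi_s}{\nu},
\end{equation}
are bounded functions of $u$ by (b). The equations of motion are
\begin{equation}
\dot F=-iMF-\iota\J,\qquad\dot\phi_s=-i\nu\phi_s+\eta_sk_s\E .
\label{eom2}
\end{equation}
Since $\Gamma_0(z)=z\,\iota^\dagger(M-z)^{-1}\iota$, and $z(M-z)^{-1}\to-\Pi_0$
strongly as $z\to i0$, condition (a) means that
\begin{equation}
N=\iota^\dagger\Pi_0\iota,\qquad Y(z)=\iota^\dagger(M-z)^{-1}(1-\Pi_0)\iota .
\end{equation}
Condition (b) gives $Q(0)=0$, that is, $\int\D\nu\,(\sigma_+-\sigma_-)/\nu=0$.
It follows that $\dot\Pol=\J$ and
$\chi(z)=\int\D\nu\,(\sigma_+-\sigma_-)/[\pi\nu(\nu-z)]$.

\paragraph{Static solutions.}
The quantity $\Pi_0(F+\iota\Pol)$ is conserved. Let $\mathcal K$ be the subspace
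on which it vanishes; $\mathcal K$ contains the range of $L$. For $F_0$ in the
kernel of $M$, the vector
$u_0=(F_0,\,-i\eta_sk_s\iota^\dagger F_0/\nu)$ obeys $Lu_0=0$, so that
$\hat\Phi(u_0)=0$. Moreover, $(u_0|u)=\langle F_0,F+\iota\Pol\rangle$, so $u_0$ is
orthogonal to $\mathcal K$. The conserved quantity of $u_0$ is
$[1+\Pi_0\iota\chi(0)\iota^\dagger]F_0$. Recall that $1+AB$ is invertible if and
only if $1+BA$ is. As $\Delta(0)=1+N\chi(0)$ is invertible, every $u$ is the sum
of such a $u_0$ and an element of $\mathcal K$.

\paragraph{Unstable spectrum.}
For nonreal $z$, the equation $(L-z)(F,\phi)=(F',\phi')$ is equivalent to
\begin{gather}
\phi_s=\frac{\phi'_s-i\eta_sk_s\E}{\nu-z},\qquad
F=(M-z)^{-1}\bigl[F'+i\iota(\J'+Q\E)\bigr],
\label{res1}\\
\Delta(z)\E=\iota^\dagger(M-z)^{-1}(F'+i\iota\J'),
\label{res2}
\end{gather}
where $\J'=\sum_s\int\D\nu\,k_s\phi'_s/(\nu-z)$. Thus $L-z$ is invertible if
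$\Delta(z)$ is. Conversely, if $L-z$ is invertible, then $1+izGQ$ is a right
inverse of $\Delta(z)$, and $\Delta(z)$ is injective because a null vector would
produce an eigenvector of $L$. Since $L^\dagger=\eta L\eta$, the nonreal spectrum
of $L$ is $\Sigma\cup\Sigma^*$.

Let $\Pi_+$ and $\Pi_-$ be the Riesz projectors of $\Sigma$ and $\Sigma^*$. They
commute with $C$, map into $\mathcal K$, and obey
$(\Pi_+u|u')=(u|\Pi_-u')$. Every vector now has a decomposition
\begin{equation}
u=u_0+\Pi_+u+\Pi_-u+u_{\rm c},\qquad u_{\rm c}\in\mathcal K,\quad
\Pi_\pm u_{\rm c}=0 .
\label{dec}
\end{equation}
The two middle terms define $\hat\E_{\rm u}$, and the last defines
$\hat\E_{\rm c}$. These fields commute by Eq.~(\ref{ccr}). The commutator of
$\hat\E_{\rm u}$ is $\hbar\,\iota^\dagger(\Pi_++\Pi_-)Le^{-iLt}\iota$. From
$\Pi_+=-(2\pi i)^{-1}\oint\D z\,(L-z)^{-1}$ we obtain
\begin{equation}
\iota^\dagger\Pi_+Le^{-iLt}\iota=iU(t),
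\label{UPi}
\end{equation}
with $U$ real. The $\Pi_-$ term is the adjoint of this expression at $-t$, which
proves Eq.~(\ref{Eucomm}).

\paragraph{Scattering states.}
Let $v=(F^{\rm in},\phi^{\rm in})$ with $\Pi_0F^{\rm in}=0$, and let
$\E_{\rm in}(t)$, $\Pol_{\rm in}(t)$, $\J_{\rm in}(t)$ be the signals belonging to
the free motion $e^{-iL_0t}v$. All three are square integrable in time, with
norms at most $\mathrm{const}\cdot\|v\|$. For $\Pol_{\rm in}$ and $\J_{\rm in}$
this follows from Plancherel's theorem and (b). For $\E_{\rm in}$ it follows from
(a) and Kato's theorem \cite{Kato}: if $\Im[A(M-z)^{-1}A^\dagger]$ is uniformly
bounded for $\Im z>0$, then
$\int\D t\,\|Ae^{-iMt}F\|^2\le\mathrm{const}\cdot\|F\|^2$. By duality, the
integrals $\int\D t\,e^{iMt}(1-\Pi_0)\iota\f(t)$ and
$k_s(\nu)\int\D t\,e^{i\nu t}\f(t)$ converge for square-integrable $\f(t)$, with
norms bounded by a constant times its $L^2$ norm.

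Call $u\in\mathcal K$ a scattering state if the field $\E(t)$ of
$u(t)=e^{-iLt}u$ is square integrable over all times. The dual bounds allow us to
integrate the second of Eqs.~(\ref{eom2}) from $-\infty$:
\begin{equation}
\phi_s(t)=e^{-i\nu t}\phi_s^{\rm in}
+\eta_sk_s\int_{-\infty}^t\D t'\,e^{-i\nu(t-t')}\E(t').
\label{YF1}
\end{equation}
A causal convolution whose Laplace transform is bounded acts on $L^2$ as
multiplication by the boundary value. In the frequency domain, therefore,
$\Pol=\Pol_{\rm in}+\chi\E$ and $\J=\J_{\rm in}+Q\E$. Both are square integrable,
so $\Pol(t)\to0$ as $t\to\pm\infty$. The first of Eqs.~(\ref{eom2}) and the
definition of $\mathcal K$ now give
\begin{equation}
F(t)=e^{-iMt}F^{\rm in}
-\int_{-\infty}^t\D t'\,e^{-iM(t-t')}(1-\Pi_0)\iota\J(t')-\Pi_0\iota\Pol(t).
\label{YF2}
\end{equation}
Its electric component is
$\E=\E_{\rm in}+iY\J-N\Pol=\E_{\rm in}+\Gamma_0\Pol$. Hence, for almost all
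$\omega$,
\begin{equation}
\E=\Delta^{-1}(\E_{\rm in}+\Gamma_0\Pol_{\rm in})
=\E_{\rm in}+i\omega G\,(Q\E_{\rm in}+\J_{\rm in}).
\label{class}
\end{equation}
Thus $e^{iL_0t}u(t)$ converges to an asymptote $v$ as $t\to-\infty$, and $v$
determines $u$. We write $u=Wv$.

Three properties of $W$ follow. First, $u(t)$ is bounded for all $t$, so
$\Pi_\pm Wv=0$. Second, since both evolutions conserve the indefinite product,
\begin{equation}
(Wv|Wv')=(v|v').
\label{iso}
\end{equation}
Third, $e^{-iLt}W=We^{-iL_0t}$. If $Lu$ is also a scattering state, integrating
$e^{-iLt}Lu$ over a finite time and passing to asymptotes shows that $Lu=WL_0v$.

Conversely, let $v$ be such that the field (\ref{class}) is square integrable.
Define $\Pol$, $\J$, and $u(t)$ by the formulas above. The field and the
polarization computed from this $u(t)$ are the ones we started from, so $u(t)$
solves Eq.~(\ref{eom2}) in integral form and is a scattering state.

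Note that $\Gamma_0\Pol_{\rm in}=iY\J_{\rm in}-N\Pol_{\rm in}$ is always square
integrable. The construction therefore applies to every $v$ whose
$L_0$-spectral support is compact and avoids the points $\pm\omega_j$. It also
applies to eigenvectors of $L_0$, whose signals must vanish. Such vectors span a
dense set $\mathcal D$ of asymptotes, on which $LW=WL_0$. If $q=1$, the
construction applies to all $v$, and $W$ is bounded.

\paragraph{Completeness.}
Let $u\in\mathcal K$ with $\Pi_\pm u=0$, and let $u$ be in the domain of $q(L)$.
We show that $q(L)u$ is a scattering state. The Laplace transform
$\tilde\E(z)=\int_0^\infty\D t\,e^{izt}\E(t)=-i\iota^\dagger(L-z)^{-1}u$ continues
analytically to the whole upper half-plane, because $\Pi_+u=0$. Integrating
Eqs.~(\ref{eom2}) from $t=0$, and using $\Pi_0F=-\Pi_0\iota\Pol$, we find
\begin{equation}
\Delta(z)\tilde\E(z)=\tilde\E_{\rm fr}(z)+iY(z)\tilde\J_{\rm fr}(z)
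-N\tilde\Pol_{\rm fr}(z).
\label{hardy}
\end{equation}
The subscript denotes the signals of the free motion with initial data
$((1-\Pi_0)F,\phi)$. The right-hand side belongs to the Hardy class, that is, it
is square integrable along horizontal lines, uniformly in $\Im z>0$.

Let $\tilde\E_q$ be the transform that belongs to $q(L)u$. We divide the
half-plane into three regions. Near $\Sigma$, $\tilde\E_q$ is bounded, being
analytic. Near the points $\pm\omega_j$, it equals $q\tilde\E$ plus a polynomial,
and $q\Delta^{-1}$ is bounded, so Eq.~(\ref{hardy}) controls it. Elsewhere
$\Delta^{-1}$ is bounded, and we apply Eq.~(\ref{hardy}) to $q(L)u$ itself. Hence
$\tilde\E_q$ is in the Hardy class. By the Paley--Wiener theorem, the field of
$q(L)u$ is square integrable for $t>0$.

For $t<0$ the argument is the same in the lower half-plane. There
$\Delta(z)=1-\Gamma_0^\dagger(z^*)\chi^\dagger(z^*)$, whose inverse is the adjoint
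of $1+\chi\Delta^{-1}\Gamma_0$ taken at $z^*$. It obeys the same bounds, because
$\|\chi\|\,\|\Gamma_0\|$ is bounded.

\paragraph{Quantization.}
Put $\hat\Phi_{\rm in}(v)=\hat\Phi(Wv)$ whenever $Wv$ and $LWv$ are scattering
states. By Eqs.~(\ref{ccr}) and (\ref{iso}),
\begin{equation}
[\hat\Phi_{\rm in}(v),\hat\Phi_{\rm in}^\dagger(v')]=\hbar\,(v|L_0v'),
\end{equation}
and these operators evolve with $L_0$. Their $F$ part is therefore the quantized
field of the environment alone. Their reservoir part has the commutator
$\hbar\eta_s\nu\,\delta(\nu-\nu')$. For $\nu>0$ we may thus write
$\hat\phi_+^{\rm in}=(\hbar\nu)^{1/2}\hat{\mathbf b}_+$ and
$\hat\phi_-^{\rm in}=(\hbar\nu)^{1/2}\hat{\mathbf b}_-^\dagger$, which turns
$\J_{\rm in}$ into Eq.~(\ref{jN}).

Take real, smooth test functions $h(t)$ and $\f(\rr)$ of compact support, and let
$u=\int\D t\,h(t)e^{iLt}\iota\f$. This vector lies in the domain of every power of
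$L$. The left-hand side of Eq.~(\ref{Ec}), smeared with $h\f$, is
$\hat\Phi(q(L)u_{\rm c})$. By completeness, $q(L)u_{\rm c}$ and $Lq(L)u_{\rm c}$
are scattering states, so this operator equals $\hat\Phi_{\rm in}(w)$, where
$q(L)u_{\rm c}=Ww$. For $v\in\mathcal D$, the state $Wv$ is orthogonal to the
other terms in Eq.~(\ref{dec}). Hence
\begin{equation}
(w|v)=(u|q(L)Wv)=\int\D t\,h(t)\,\langle\f,q(i\partial_t)\E(t)\rangle ,
\end{equation}
where $\E$ is the classical field (\ref{class}) with incoming data $v$. Since
$\mathcal D$ is dense, this determines $w$. It shows that $\hat\Phi_{\rm in}(w)$
is the smeared expression (\ref{class}), multiplied by $q$, with the incoming
amplitudes replaced by their operators. This is Eq.~(\ref{Ec}).

\section{Proof of Eqs.~(\ref{Eu})--(\ref{H})}
\label{appB}

By Eqs.~(\ref{res1}) and (\ref{res2}), poles of finite rank of
$\Delta^{-1}=1+izGQ$ give poles of finite rank of $(L-z)^{-1}$. Thus $\Pi_+$ has
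finite rank. Choose a basis $u_k=Cu_k$ of its range, and define the real matrix
$\Lambda$ by $-iLu_l=\sum_ku_k\Lambda_{kl}$. Since
$(\Pi_+u|u')=(u|\Pi_-u')$, the indefinite product vanishes within each of the two
ranges and pairs them nondegenerately. Let $w_k=Cw_k$ be the dual basis of the
range of $\Pi_-$, with $(w_k|u_l)=\delta_{kl}$. In this basis $-iL$ has the matrix
$-\Lambda^{\mathsf T}$. Define
\begin{equation}
\hat x_k=\hat\Phi(w_k),\qquad\sum_k\hat p_k\Lambda_{kl}=\hat\Phi(u_l),\qquad
\e_k=\iota^\dagger u_k,\qquad\e'_k=\sum_l\Lambda_{kl}\,\iota^\dagger w_l .
\end{equation}
Equation (\ref{ccr}) gives $[\hat x_k,\hat\Phi(u_l)]=i\hbar\Lambda_{kl}$, and
Eq.~(\ref{xp}) follows. Inserting $\Pi_+=\sum_ku_k(w_k|\cdot)$ and
$\Pi_-=\sum_kw_k(u_k|\cdot)$ into Eqs.~(\ref{dec}) and (\ref{UPi}) yields
Eqs.~(\ref{Eu}) and (\ref{real}).

We use two standard facts about representations of the form (\ref{real})
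\cite{Sontag}. Such a representation is minimal if no eigenvector $a$ of $\Lambda$
has $\sum_ka_k\e_k=0$ and no eigenvector $a$ of $\Lambda^{\mathsf T}$ has
$\sum_ka_k\e'_k=0$. Any two minimal representations differ by a change of basis.
Here, a violation of either condition would give an eigenvector of $L$ with a
nonreal eigenvalue and $\E=0$ in $V$. By Eq.~(\ref{res1}), such a vector vanishes.
Our representation is therefore minimal. Any other minimal one is reached by a
canonical transformation $\hat x\mapsto R\hat x$,
$\hat p\mapsto(R^{\mathsf T})^{-1}\hat p$.

If $q=1$, Appendix~\ref{appA} shows that $W$ maps the space of all asymptotes
bijectively onto the space of all $u_{\rm c}$. Equation (\ref{dec}) then proves the
completeness of the variables. By Eq.~(\ref{iso}), the energy is the free energy of
the incoming variables plus $\sum_l\hat x_l\hat\Phi(u_l)$, symmetrically ordered.
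This is Eq.~(\ref{H}).

It remains to show that $\hat\E_{\rm u}$ cannot be omitted for a body in vacuum.
Let $Zu$ denote the fields $(\E,\B)$ of $u$ outside the closure of $V$. There, $L$
acts as the free Maxwell differential operator, so $ZL=MZ$. Suppose that
$\hat\E_{\rm c}$ in $V$ commuted at equal times with both $\hat\E_{\rm c}$ and
$\hat\B_{\rm c}$ outside. Since the total fields do so, we would have
$ZL(\Pi_++\Pi_-)\iota=0$. Applying polynomials in $M$, and using that $\Sigma$ and
$\Sigma^*$ are finite, disjoint, and do not contain zero, we would obtain
$ZL^m\Pi_+\iota=0$ for all $m$. By minimality, the vectors $L^m\Pi_+\iota\f$ span
the range of $\Pi_+$. Hence $Z\Pi_+=0$, and no growing mode would have a field
outside $V$.

\section{Proof of Eq.~(\ref{fdi})}
\label{appC}

After purification, the state is a vector $\psi$, and we assume $\hat X(t)\psi$ to
be continuous in $t$. The commutator $\kappa(t)=[\hat X(t),\hat X(0)]$ is a
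$c$-number with $\kappa(-t)=\kappa^*(t)$ and
$|\kappa(t)|\le2\|\hat X(t)\psi\|\,\|\hat X(0)\psi\|$. Let $S(\epsilon_0)$ be finite
and $z=\omega+i\epsilon$ with $\epsilon>\epsilon_0$. By the Cauchy--Schwarz
inequality, the integrals
\begin{equation}
g(z)=\frac{i}{\hbar}\int_0^\infty\D t\,e^{izt}\kappa(t),\qquad
\tilde X(z)\psi=\int_0^\infty\D t\,e^{izt}\hat X(t)\psi
\end{equation}
converge absolutely. The first one continues Eq.~(\ref{kubo}) analytically.
Splitting the double integral into $t>t'$ and $t<t'$, we obtain
\begin{equation}
\langle\tilde X\tilde X^\dagger\rangle-\langle\tilde X^\dagger\tilde X\rangle
=\int_0^\infty\!\D t\int_0^\infty\!\D t'\,e^{izt-iz^*t'}\kappa(t-t')
=\frac{\hbar}{\epsilon}\,\Im g(z).
\end{equation}
Since $\tilde X^\dagger(z)=\tilde X(-z^*)$, Plancherel's theorem gives
\begin{equation}
S(\epsilon)=\frac{\epsilon}{\pi}\int_0^\infty\D\omega\,
\bigl(\langle\tilde X\tilde X^\dagger\rangle
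+\langle\tilde X^\dagger\tilde X\rangle\bigr).
\end{equation}
Both terms in the integrand are nonnegative, so their sum is at least the modulus
of their difference. This proves Eq.~(\ref{fdi}). If $S$ is finite for all
$\epsilon>0$, Eq.~(\ref{log}) follows as described in Sec.~\ref{sec4}. Otherwise
$S$ is infinite for all sufficiently small $\epsilon$, and Eq.~(\ref{log}) holds
trivially.
\end{appendix}

\end{document}
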